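\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\SEC}{\operatorname{SEC}}
\newcommand{\Fix}{\operatorname{Fix}}
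\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cr}{\mathrm{C}^*_r}
\newcommand{\one}{\mathbf 1}

\title{Growth and support of stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be any finitely generated group and $\mu$ a generating probability measure with finite first moment. We prove that a $\mu$-stationary positive definite function on $\G$ is either a trace or has exponential $\ell^q$-growth for every $q<\infty$. If $\G$ has sub-rapid decay, it follows that every $\mu$-stationary state on $\Cr(\G)$ is a trace, and that the union of the supports of these states is the amenable radical. We also prove that stationary random subgroups of subexponential growth are invariant. Finally, we construct a finitely generated group that has no non-trivial amenable stationary random subgroup, although its reduced $\mathrm C^*$-algebra has non-tracial $\mu$-stationary states for every $\mu$ as above. This answers a question of Cascioli, Gilabert Vio and Silva.
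\end{abstract}

\maketitle

\section{Introduction and Main results}

Two kinds of states link the reduced $\mathrm C^*$-algebra of a countable group $\G$ to the dynamics of $\G$. Traces detect the amenable radical: some trace on $\Cr(\G)$ is non-zero at $g$ if and only if $g\in\Rad(\G)$ \cite{BKKO}. Stationary states detect simplicity: $\Cr(\G)$ is simple if and only if there is $\mu\in\pr(\G)$ for which the canonical trace $\tau_0$ is the only $\mu$-stationary state \cite{HK}. Such a measure $\mu$ is called \emph{$\mathrm C^*$-simple}.

By a \emph{state on $\G$} we mean a positive definite function $\vf$ with $\vf(e)=1$, extended linearly to $\ell^1(\G)$. It is a \emph{trace} if it is conjugation invariant, and \emph{tempered} if it extends to a state on $\Cr(\G)$. For $\mu\in\pr(\G)$ we write $\mu*x=\sum_s\mu(s)\,sxs^{-1}$, and we denote the convolution powers of $\mu$ by $\mu^n$. A state is \emph{$\mu$-stationary} if $\vf(\mu*x)=\vf(x)$ for all $x$. Similarly, a random subgroup $H\le\G$ is $\mu$-stationary if $s^{-1}Hs$ has the same law as $H$ when $s$ is an independent sample from $\mu$. (All our hypotheses on $\mu$ are invariant under $s\mapsto s^{-1}$, so the side on which one conjugates is immaterial.) We call $\mu$ \emph{generating} if its support generates $\G$ as a semigroup.

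The measure in \cite{HK} is built for the purpose. Much less is known about a random walk that is given in advance, such as the simple random walk. Alam, Gondek, Kalantar and Pham \cite{AGKP} point out that the description of the support of traces has no known counterpart for stationary states, and they obtain a sufficient condition for vanishing at $g$ by comparing growth rates. Simplicity alone does not settle the matter: the group $\mathbb F_2\wr\bZ^3$ is $\mathrm C^*$-simple, yet no generating measure on it with finite first moment is \cite[Section 3.1]{CGS}.

In this paper we show that, in every finitely generated group, a stationary state that is not a trace has to grow exponentially.

\begin{defn}
Let $\G$ be finitely generated, with word length $|\cdot|$ and balls $B_n$. For a state $\vf$ on $\G$, a number $1\le q<\infty$, and a subset $A\subseteq\G$, put
\[
\alpha_{\vf,q}(n)=\sum_{g\in B_n}|\vf(g)|^q,\qquad \alpha_A(n)=|A\cap B_n| .
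\]
Let $\rho(n)$ be the least constant such that $\|\lambda(f)\|\le\rho(n)\|f\|_2$ for all $f$ supported on $B_n$.
\end{defn}

As in \cite{AGKP}, $\G$ has \emph{rapid decay} (RD) if $\rho$ is bounded by a polynomial, and \emph{sub-rapid decay} (SRD) if $\rho$ is subexponential, that is, $\rho(n)=e^{o(n)}$. We write $\SEC(\G)$ for the set of elements $g$ whose conjugacy class $\Cl(g)$ has subexponential growth. It is contained in $\Rad(\G)$ \cite[Section 4]{AGKP}.

Our first result assumes nothing about the group beyond finite generation, and the state need not be tempered.

\begin{theo}\label{thm:growth}
Let $\G$ be a finitely generated group, let $\mu\in\pr(\G)$ be generating with finite first moment, and let $\vf$ be a $\mu$-stationary state on $\G$. If $\vf$ is not a trace, then
\[
\liminf_{n\to\infty}\frac1n\log\alpha_{\vf,q}(n)>0\qquad\text{for every } 1\le q<\infty .
\]
Consequently, if $\alpha_{\vf,q}$ is subexponential for some $q$, then $\vf$ is a trace supported on $\SEC(\G)$.
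\end{theo}

When $\G$ itself has subexponential growth, the conclusion follows from the triviality of the Poisson boundary \cite{KV}. Theorem~\ref{thm:growth} replaces the growth of the group by that of the state. It yields a freeness criterion with no condition on stabilizers.

\begin{coro}\label{cor:free}
Let $\G$ and $\mu$ be as in Theorem~\ref{thm:growth}, and let $\nu$ be a $\mu$-stationary probability measure on a compact $\G$-space $\mathcal X$. If $\sum_{g\in B_n}\nu(\Fix(g))^q$ is subexponential for some $q<\infty$, then $\nu(\Fix(g))=0$ for every $g\notin\Rad(\G)$. If moreover $\mathcal X$ is minimal, every such $g$ acts topologically freely.
\end{coro}

The main application is a complete solution of the support problem in the setting of \cite{AGKP}.

\begin{theo}\label{thm:srd}
Let $\G$ be finitely generated and let $\mu\in\pr(\G)$ be generating. Assume either that $\G$ has \textup{SRD} and $\mu$ has finite first moment, or that $\G$ has \textup{RD} and $\sum_s\mu(s)\log(1+|s|)<\infty$. Then every $\mu$-stationary state on $\Cr(\G)$ is a trace. Moreover, the following are equivalent for $g\in\G$:
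\begin{enumerate}
\item[(i)] $g\notin\Rad(\G)$;
\item[(ii)] every $\mu$-stationary state on $\Cr(\G)$ vanishes at $g$;
\item[(iii)] $\|\mu^n*\lambda_g\|\to0$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:powers}
In the situation of Theorem~\ref{thm:srd}, assume that $\Rad(\G)$ is trivial. Then $\mu$ is $\mathrm C^*$-simple, and $\|\mu^n*x-\tau_0(x)1\|\to0$ for all $x\in\Cr(\G)$.
\end{coro}

So in these groups every simple random walk performs Powers averaging. The first moment in Theorem~\ref{thm:srd} cannot be weakened to finite entropy; see Section~\ref{sec:grig}.

A stationary random subgroup $H$ gives the stationary state $g\mapsto\bP(g\in H)$. This state does not determine the law of $H$, so the next theorem needs a separate argument.

\begin{theo}\label{thm:srs}
Let $\G$ and $\mu$ be as in Theorem~\ref{thm:growth}, and let $H$ be a $\mu$-stationary random subgroup such that $\alpha_H$ is almost surely subexponential. Then the law of $H$ is conjugation invariant, and $H\subseteq\SEC(\G)$ almost surely.
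\end{theo}

It remains to ask what describes the support when no growth condition is imposed. Uniqueness of the trace is governed by amenable normal subgroups \cite{BKKO}, and simplicity by amenable uniformly recurrent subgroups \cite{Ken}. The natural candidate is therefore the class of amenable stationary random subgroups. If $\mu$ is $\mathrm C^*$-simple, then the only amenable $\mu$-stationary random subgroup is the trivial one \cite{HK}. Cascioli, Gilabert Vio and Silva raise the question of the converse \cite[Section 2]{CGS}. It fails, even for simple random walks.

\begin{theo}\label{thm:example}
There is a finitely generated $\mathrm C^*$-simple group $\G$ such that:
\begin{enumerate}
\item[(i)] for every generating $\mu\in\pr(\G)$, every amenable $\mu$-stationary random subgroup of $\G$ is almost surely trivial;
\item[(ii)] for every generating $\mu\in\pr(\G)$ with finite first moment, $\Cr(\G)$ has a $\mu$-stationary state that is not a trace.
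\end{enumerate}
\end{theo}

We do not obtain a description of the support that is valid in all groups. Theorem~\ref{thm:example} shows that amenable stationary random subgroups cannot provide one.

\subsection*{Earlier work}
For a group with SRD and a symmetric finitely supported $\mu$, condition (ii) of Theorem~\ref{thm:srd} is proved in \cite{AGKP} under the assumption that the return probabilities on the Schreier graph $\G/C_\G(g)$ decay exponentially. Under RD, superpolynomial decay suffices. Exponential decay can fail in SRD groups with trivial amenable radical, as we see in Section~\ref{sec:grig}.

Whether such groups are $\mathrm C^*$-simple was asked in \cite[Question 1]{AGKP}, and answered affirmatively by Barnett, Gondek and Kalantar \cite{BGK}. Their proof chooses an averaging measure adapted to a given finite subset of $\G$, and does not apply to a prescribed walk. Corollary~\ref{cor:powers} strengthens their theorem by a different method. Lower bounds for the growth of stationary random subgroups were obtained by Gekhtman and Levit \cite{GL} in negative curvature.

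\subsection*{Conventions}
Throughout, $s_1,s_2,\dots$ are independent samples from $\mu$, and $L_n=|s_1|+\dots+|s_n|$. Replacing a generating measure $\mu$ by $\frac1{m+1}\sum_{j=0}^m\mu^j$ preserves stationarity and the moment conditions above. For large $m$, the new measure charges every point of a given finite set. We refer to this as \emph{enlarging the support}.

\section{Growth of stationary states: Proof of Theorem~\ref{thm:growth}}

The map $x\mapsto\mu*x$ can be written as $\sum_i m_ixm_i^*$ in many ways, and each of them turns a state into a random process. This device is standard in the theory of repeated quantum measurements; see for instance \cite{KM}. We choose the $m_i$ so that the process is biased exactly when $\vf(g)\neq\vf(tgt^{-1})$, and then tilt the weights by a small parameter $\eta$. The state gains to first order in $\eta$, whereas the $\ell^p$-norm, being uniformly smooth, does not.

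The resulting estimate holds for all states, stationary or not.

\begin{prop}\label{prop:key}
Let $g,t\in\G$, and put $r=|g|+|t|$ and $\mu_0=\frac14(\delta_e+\delta_g+\delta_t+\delta_{tg})$. Suppose that $\mu\in\pr(\G)$ satisfies $\mu\ge\kappa\mu_0$, where $0<\kappa<1$. Let $2\le q<\infty$, $p=q/(q-1)$, and $0<\eta\le\frac12$. Then for every state $\vf$ on $\G$ and every $n\ge1$,
\[
\Big|\frac1n\sum_{k=0}^{n-1}\vf\big(\mu^k*(g-tgt^{-1})\big)\Big|
\le 6\eta^{p-1}+\frac{\bE\log\alpha_{\vf,q}(2L_n+2rn)}{\kappa\eta n}.
\]
\end{prop}

\begin{proof}
Put $\Sigma=\sum_{k=0}^{n-1}\vf(\mu^k*(g-tgt^{-1}))$, and choose $\zeta\in\C$ with $|\zeta|=1$ and $\zeta\Sigma=|\Sigma|$. Define elements of $\C\G$ by
\[
m_1=\frac{1+\zeta g}{\sqrt8},\qquad m_2=\frac{1-\zeta g}{\sqrt8},\qquad m_3=tm_2,\qquad m_4=tm_1,
\]
and give them the signs $(\beta_1,\beta_2,\beta_3,\beta_4)=(1,-1,1,-1)$. For $x\in\C\G$, let $Jx=\frac12(\zeta gx+\bar\zeta xg^{-1})$. Expanding gives
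\begin{equation}\label{eq:kraus}
\sum_i m_ixm_i^*=\mu_0*x,\qquad \sum_i\beta_i\,m_ixm_i^*=\tfrac12\big(Jx-t(Jx)t^{-1}\big).
\end{equation}
Set $\Phi_\star(x)=\mu_0*x$ and $\Psi_\star(x)=\sum_i(1+\eta\beta_i)\,m_ixm_i^*$. By \eqref{eq:kraus},
\[
4\Psi_\star(x)=(x+2\eta Jx)+t(x-2\eta Jx)t^{-1}+gxg^{-1}+(tg)x(tg)^{-1}.
\]
Since $1<p\le2$, any $z,w\in\C$ satisfy
\[
\tfrac12\big(|z+w|^p+|z-w|^p\big)\le\big(|z|^2+|w|^2\big)^{p/2}\le|z|^p+|w|^p .
\]
Together with $\|Jx\|_p\le\|x\|_p$, this yields
\[
\tfrac12\big(\|x+2\eta Jx\|_p+\|x-2\eta Jx\|_p\big)\le\big(1+(2\eta)^p\big)^{1/p}\|x\|_p .
\]
Conjugations are isometries of $\ell^p(\G)$, so
\begin{equation}\label{eq:smooth}
\|\Psi_\star(x)\|_p\le(1+2\eta^p)\|x\|_p .
\end{equation}

For $s\in\G$, put $\Phi_s(x)=\Psi_s(x)=sxs^{-1}$. Let $\om_1,\dots,\om_n$ be independent random elements of $\G\sqcup\{\star\}$, equal to $\star$ with probability $\kappa$ and to $s\in\G$ with probability $\mu(s)-\kappa\mu_0(s)$. Then $\bE\,\Phi_{\om_k}(x)=\mu*x$. Let $K=\{k:\om_k=\star\}$, and consider the random element
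\[
X=\Psi_{\om_1}\circ\dots\circ\Psi_{\om_n}(1)\in\C\G .
\]
We estimate $\log\vf(X)$ from both sides.

\smallskip
\emph{Lower bound.} Fix $\om_1,\dots,\om_n$. For $\mathbf i=(i_k)\in\{1,2,3,4\}^K$, let $M_{\mathbf i}$ be the product of $n$ factors whose $k$th factor is $m_{i_k}$ if $k\in K$ and $\om_k$ otherwise. The numbers $P(\mathbf i)=\vf(M_{\mathbf i}M_{\mathbf i}^*)$ are non-negative, and by \eqref{eq:kraus} their sum is $\vf(\Phi_{\om_1}\circ\dots\circ\Phi_{\om_n}(1))=1$. Moreover,
\[
\vf(X)=\sum_{\mathbf i}P(\mathbf i)\prod_{k\in K}(1+\eta\beta_{i_k})>0 .
\]
By Jensen's inequality and the bound $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$,
\[
\log\vf(X)\ge\sum_{k\in K}\Big(\eta\sum_{\mathbf i}P(\mathbf i)\beta_{i_k}-\eta^2\Big).
\]
To compute the inner sum, we sum first over the indices after $k$, then over $i_k$, and then over the indices before $k$. By \eqref{eq:kraus},
\[
\sum_{\mathbf i}P(\mathbf i)\beta_{i_k}=\vf\big(\Phi_{\om_1}\circ\dots\circ\Phi_{\om_{k-1}}(b)\big),\qquad b=\tfrac12\big(J1-t(J1)t^{-1}\big).
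\]
The event $k\in K$ is independent of $\om_1,\dots,\om_{k-1}$, and
\[
\vf(\mu^{k-1}*b)=\tfrac12\operatorname{Re}\big(\zeta\,\vf(\mu^{k-1}*(g-tgt^{-1}))\big).
\]
Taking expectations, we obtain
\begin{equation}\label{eq:lower}
\bE\log\vf(X)\ge\tfrac12\kappa\eta\,|\Sigma|-\kappa n\eta^2 .
\end{equation}

\smallskip
\emph{Upper bound.} Replacing each $\star$ by an independent sample from $\mu_0$ turns $\om_1,\dots,\om_n$ into independent samples $s_1,\dots,s_n$ from $\mu$. Each $M_{\mathbf i}$ is then supported on the ball of radius $L_n+rn$, so $X$ is supported on the ball of radius $2L_n+2rn$. By H\"older's inequality and \eqref{eq:smooth},
\[
\log\vf(X)\le\tfrac1q\log\alpha_{\vf,q}(2L_n+2rn)+2\eta^p|K| .
\]
Now take expectations and compare with \eqref{eq:lower}. Since $\bE|K|=\kappa n$, $\eta^2\le\eta^p$ and $q\ge2$, we get
\[
\tfrac12\kappa\eta\,|\Sigma|\le3\kappa n\eta^p+\tfrac12\,\bE\log\alpha_{\vf,q}(2L_n+2rn),
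\]
which is the assertion.
\end{proof}

The moment condition enters only through the following lemma.

\begin{lem}\label{lem:moment}
Let $\mu$ have finite first moment, and let $r\ge0$ be an integer. There is an integer $C\ge1$ such that, for every non-decreasing function $\alpha$ with $1\le\alpha(n)\le|B_n|$,
\[
\bE\log\alpha(2L_n+2rn)\le\log\alpha(Cn)+o(n).
\]
\end{lem}

\begin{proof}
Put $R_n=2L_n+2rn$. By the law of large numbers, $R_n/n$ converges in $L^1$ to a constant. If $C$ exceeds that constant, then $\bE[R_n\one_{\{R_n>Cn\}}]=o(n)$. Since $|B_R|\le|B_1|^R$, we have
\[
\log\alpha(R_n)\le\log\alpha(Cn)+R_n\one_{\{R_n>Cn\}}\log|B_1| ,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
As $|\vf|\le1$, the function $\alpha_{\vf,q}$ decreases with $q$, so we may assume $q\ge2$. Choose $g,t\in\G$ with $\Delta=|\vf(g)-\vf(tgt^{-1})|>0$. After enlarging the support, Proposition~\ref{prop:key} applies for some $\kappa$, and by stationarity its left-hand side equals $\Delta$. Fix $\eta\in(0,\frac12]$ with $6\eta^{p-1}\le\Delta/2$. Then
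\begin{equation}\label{eq:linear}
\bE\log\alpha_{\vf,q}(2L_n+2rn)\ge\tfrac12\kappa\eta\Delta\, n\qquad\text{for all } n .
\end{equation}
Lemma~\ref{lem:moment} and the monotonicity of $\alpha_{\vf,q}$ give
\[
\liminf_n\frac1n\log\alpha_{\vf,q}(n)\ge\frac{\kappa\eta\Delta}{2C}>0 .
\]

If $\alpha_{\vf,q}$ is subexponential, then $\vf$ is therefore a trace. In that case $|\vf(g)|^q\,\alpha_{\Cl(g)}(n)\le\alpha_{\vf,q}(n)$, so $\vf(g)\ne0$ implies $g\in\SEC(\G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The function $\vf(g)=\nu(\Fix(g))=\int\one_{\G_x}(g)\,d\nu(x)$ is a state. From $\nu=\sum_s\mu(s)s\nu$ we get $\vf(g)=\sum_s\mu(s)\vf(s^{-1}gs)$, so $\vf$ is stationary for the reflection of $\mu$. By Theorem~\ref{thm:growth}, it vanishes outside $\SEC(\G)\subseteq\Rad(\G)$. If $\mathcal X$ is minimal, then $\nu$ has full support, so $\nu$-null sets have empty interior.
\end{proof}

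\section{Groups with sub-rapid decay: Proof of Theorem~\ref{thm:srd}}

We use the following standard fact here and in Section~\ref{sec:example}. If $\psi_n$ are states on $\Cr(\G)$, then every weak$^*$ cluster point of the states
\begin{equation}\label{eq:cesaro}
x\longmapsto\frac1n\sum_{k=0}^{n-1}\psi_n(\mu^k*x)
\end{equation}
is $\mu$-stationary.

\begin{proof}[Proof of Theorem~\ref{thm:srd}]
Let $\vf$ be a $\mu$-stationary state on $\Cr(\G)$. For $f=\bar\vf\,\one_{B_n}$ we have $\|f\|_2^2=\vf(\lambda(f))\le\rho(n)\|f\|_2$. Hence
\[
\alpha_{\vf,2}(n)\le\rho(n)^2 .
\]
In the SRD case, Theorem~\ref{thm:growth} now shows that $\vf$ is a trace.

In the RD case, suppose that $\vf$ is not a trace. Inequality \eqref{eq:linear} was derived without any moment condition, so it holds with $q=2$ after enlarging the support. The variables $Y_k=\log(1+|s_k|)$ are integrable, and since $\rho$ is polynomially bounded,
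\[
\log\alpha_{\vf,2}(2L_n+2rn)\le C'\big(1+\log n+\max_{k\le n}Y_k\big)
\]
for some constant $C'$. For every $T>0$ we have $\max_{k\le n}Y_k\le T+\sum_{k\le n}Y_k\one_{\{Y_k>T\}}$, so $\bE\max_{k\le n}Y_k=o(n)$. This contradicts \eqref{eq:linear}.

Traces on $\Cr(\G)$ vanish outside $\Rad(\G)$ \cite[Theorem 4.1]{BKKO}, so (i) implies (ii). The function $\one_{\Rad(\G)}$ is a tempered trace, so (iii) implies (i).

Assume (ii), and write $P(x)=\mu*x$ for $x\in\Cr(\G)$. Choose states $\psi_n$ whose value at $\frac1n\sum_{k<n}P^k\lambda_g$ is, in modulus, at least half the norm of that element. All cluster points of \eqref{eq:cesaro} vanish at $g$, so $\|\frac1n\sum_{k<n}P^k\lambda_g\|\to0$.

To remove the averaging, pick $d\ge1$ with $\mu^d(e)>0$, and put $Q=P^d$ and $A_n=\frac1n\sum_{k<n}Q^k$. The norm of $\lambda(f)$ is monotone in $f\ge0$, so
\[
\|A_n\lambda_g\|\le d\,\Big\|\frac1{dn}\sum_{k<dn}P^k\lambda_g\Big\|\longrightarrow0 .
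\]
We can write $Q=\theta I+(1-\theta)Q'$, where $0<\theta<1$ and $Q'$ is a contraction. Thus $\|Q^m-Q^{m+1}\|$ is at most the $\ell^1$-distance between the binomial distributions with parameters $(m,1-\theta)$ and $(m+1,1-\theta)$, which tends to $0$. Hence $\|Q^m(I-A_n)\|\to0$ for each fixed $n$, and $\limsup_m\|Q^m\lambda_g\|\le\|A_n\lambda_g\|$. Letting $n\to\infty$ gives $\|Q^m\lambda_g\|\to0$. Since $P$ is a contraction, (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
The first assertion is condition (ii) for all $g\ne e$. The second follows from (iii) by linearity and density.
\end{proof}

Since Theorem~\ref{thm:growth} holds for every finite $q$, the same proof works for measures with finite first moment under a formally weaker hypothesis than SRD. It suffices that, for some $p>1$, one has $\|\lambda(f)\|\le e^{o(n)}\|f\|_p$ uniformly over $f$ supported on $B_n$.

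\section{Stationary random subgroups: Proof of Theorem~\ref{thm:srs}}

Let $w_k=s_1\cdots s_k$. If $H$ grows subexponentially, then for all but $o(n)$ times $k\le n$, the membership of $w_kgw_k^{-1}$ in $H$ can be predicted from the later times. This leaves too little freedom for it to correlate with the step $s_k$. The prediction rule is the closure algorithm of learning theory \cite{HSW}, and the union bound over the exceptional times is borrowed from \cite{BPS}.

\begin{lem}\label{lem:predict}
Let $\mu$ have finite first moment, and let $H\le\G$ be a subgroup with $\alpha_H$ subexponential. Let $A\subseteq\G$ be finite, let $t\in\G$, and put $\ep_k=\one_{\{s_k=t\}}-\mu(t)$. Then
\[
S_n(H)=\sum_{k=1}^n\ep_k\,\one_{\{w_kAw_k^{-1}\subseteq H\}}
\]
satisfies $\bE\,S_n(H)=o(n)$.
\end{lem}

\begin{proof}
Fix $n$. For $g\in A$, write $g_k=w_kgw_k^{-1}$ and set
\[
J_g=\big\{k\le n:\ g_k\in H,\ \ g_k\notin\langle g_j: k<j\le n,\ g_j\in H\rangle\big\}.
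\]
By downward induction on $k$, the groups $\langle g_j:k\le j\le n,\ g_j\in H\rangle$ and $\langle g_j:j\in J_g,\ j\ge k\rangle$ coincide. In particular,
\begin{equation}\label{eq:closure}
g_k\in H\iff g_k\in\langle g_j:j\in J_g,\ j\ge k\rangle .
\end{equation}

For $I\subseteq J_g$, consider the product $\prod_{k\in I}g_k\in H$, taken in increasing order. These products are pairwise distinct. Indeed, if two of them agree, cancel their common initial factors. For the least index $k$ at which the two sets differ, this expresses $g_k$ in terms of the $g_j$ with $j\in J_g$ and $j>k$, contrary to $k\in J_g$. The products are also short, because they telescope:
\[
\prod_{k\in I}g_k=s_1g^{\one_I(1)}s_2g^{\one_I(2)}\cdots s_ng^{\one_I(n)}\,w_n^{-1}.
\]
Hence $2^{|J_g|}\le\alpha_H(2L_n+n|g|)$. Writing $\mathbf J=(J_g)_{g\in A}$ and $|\mathbf J|=\sum_g|J_g|$, we conclude from Lemma~\ref{lem:moment} that $\bE|\mathbf J|=o(n)$.

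Now let $\mathbf I=(I_g)_{g\in A}$ be a deterministic family of subsets of $\{1,\dots,n\}$. Let $\chi_k^{\mathbf I}$ be the indicator of the event that $g_k\in\langle g_j:j\in I_g,\ j\ge k\rangle$ for all $g\in A$, and put $S^{\mathbf I}=\sum_k\ep_k\chi_k^{\mathbf I}$. Conjugating by $w_k^{-1}$ shows that $\chi_k^{\mathbf I}$ depends only on $s_{k+1},\dots,s_n$. Each $\ep_k$ has mean zero and modulus at most $1$. Integrating successively over $s_1,s_2,\dots,s_n$ and using Hoeffding's lemma, we get $\bE\exp(\theta S^{\mathbf I})\le e^{n\theta^2/2}$ for all real $\theta$.

By \eqref{eq:closure}, $S_n(H)=S^{\mathbf J}$. So for $0<|\theta|<1$,
\[
\bE\big[\theta^{2|\mathbf J|}e^{\theta S_n(H)}\big]\le\sum_{\mathbf I}\theta^{2|\mathbf I|}\,\bE\,e^{\theta S^{\mathbf I}}\le(1+\theta^2)^{n|A|}e^{n\theta^2/2}.
\]
Jensen's inequality gives
\[
\theta\,\bE\,S_n(H)\le\big(|A|+\tfrac12\big)n\theta^2+2\log(1/|\theta|)\,\bE|\mathbf J| .
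\]
Using both signs of $\theta$, we find $\limsup_n|\bE\,S_n(H)|/n\le(|A|+\frac12)|\theta|$. Let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srs}]
Let $\nu\in\pr(\Sub(\G))$ be the law of $H$. For finite $A\subseteq\G$, put $u(A)=\nu(\{H:A\subseteq H\})$. These numbers determine $\nu$, and stationarity says that $u(A)=\sum_s\mu(s)u(sAs^{-1})$. Averaging over $w_{k-1}$ first, we obtain
\[
\int\bE\,S_n(H)\,d\nu(H)=\sum_{k=1}^n\bE\big[\ep_k\,u(s_kAs_k^{-1})\big]=n\,\mu(t)\big(u(tAt^{-1})-u(A)\big).
\]
By Lemma~\ref{lem:predict} and bounded convergence, the left-hand side is $o(n)$. Thus $u(tAt^{-1})=u(A)$ for all $A$ and all $t\in\supp\mu$, and $\nu$ is invariant.

Let $g\notin\SEC(\G)$. By invariance, the ratio $\alpha_{H\cap\Cl(g)}(n)/\alpha_{\Cl(g)}(n)\in[0,1]$ has $\nu$-integral $u(\{g\})$ for every $n\ge|g|$. Along a subsequence on which the denominator grows exponentially, the ratio tends to $0$ almost surely. Hence $u(\{g\})=0$.
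\end{proof}

\section{States without subgroups: Proof of Theorem~\ref{thm:example}}\label{sec:example}

In a wreath product over a transient base, a given lamp is conjugated only finitely often by the walk. This is the source of the stationary random subgroups in \cite{CGS}. We arrange instead that every lamp is conjugated infinitely often, by elements of non-amenable groups that are closer and closer to being amenable. The total effect on a suitable tempered state is then small, but no amenable subgroup can follow the lamp.

The building blocks are non-amenable groups with almost invariant vectors, a phenomenon studied by Osin \cite{Osin}.

\begin{lem}\label{lem:blocks}
For every $\ep>0$ there are a non-amenable group $\Lambda=\langle a,b\rangle$ and a non-negative unit vector $\xi\in\ell^2(\Lambda)$ with $\|\lambda_a\xi-\xi\|\le\ep$ and $\|\lambda_b\xi-\xi\|\le\ep$.
\end{lem}

\begin{proof}
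Let $\Lambda(m)=\langle a,b\mid[a,b^iab^{-i}]=e,\ 1\le i\le m\rangle$. This is the semidirect product with $\bZ$ of the right-angled Artin group on the generators $b^iab^{-i}$, $i\in\bZ$, in which two generators commute when their indices differ by at most $m$. The elements $a$ and $b^{m+1}ab^{-m-1}$ generate a free group of rank two, so $\Lambda(m)$ is non-amenable.

Imposing the relations for all $i$ gives the amenable group $\bZ\wr\bZ$. Take a finite set $E\subseteq B_R(\bZ\wr\bZ)$ whose normalized indicator function is moved by at most $\ep$ by $a$ and $b$. For large $m$, the quotient map $\Lambda(m)\to\bZ\wr\bZ$ is injective on the ball of radius $R+1$. Let $\xi$ be the normalized indicator function of the lift of $E$ to this ball.
\end{proof}

Recall that temperedness passes to restrictions to subgroups, to extensions by zero from subgroups, and to product states on direct sums. On an increasing union of groups, it can be checked on each term.

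\begin{lem}\label{lem:tempered}
If $\theta$ and $\psi$ are tempered states on groups $\Lambda$ and $Q$, then
\[
f\g\longmapsto\psi(\g)\prod_{y\in Q}\theta(f(y))
\]
is a tempered state on $\Lambda\wr Q=(\bigoplus_Q\Lambda)\rtimes Q$.
\end{lem}

\begin{proof}
The product state on $M=\bigoplus_Q\Lambda$ is tempered and $Q$-invariant. Its GNS representation therefore extends to a representation $\sigma$ of $\Lambda\wr Q$ in which $Q$ fixes the cyclic vector. The function in the statement is a vector state of $\sigma\otimes\sigma_\psi$, where $\sigma_\psi$ is the GNS representation of $\psi$. This representation is weakly contained in $\sigma\otimes\lambda_Q\cong\operatorname{Ind}_M^{\Lambda\wr Q}(\sigma|_M)$, and hence in the regular representation.
\end{proof}

\subsection*{The group}
For $j\ge1$, let $\Lambda_j=\langle a_j,b_j\rangle$ and $\xi_j$ be given by Lemma~\ref{lem:blocks} with $\ep=2^{-j}$. Put
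\[
G_0=\{e,c_0\}\cong\bZ/2\bZ,\qquad G_j=\Lambda_j\wr G_{j-1},\qquad G=\bigcup_jG_j .
\]
We identify $\Lambda_j$ with its copy at the coordinate $e\in G_{j-1}$. Let $\pi_j:G\to G_j$ be the retraction that kills $\Lambda_i$ for all $i>j$.

Enumerate the free group of rank two as $F=\{x_1,x_2,\dots\}$, and let it act on the full product $G^F$ by $(\g\cdot f)(x)=f(\g^{-1}x)$. Define $a,b,c\in G^F$ by
\[
a(x_j)=a_j,\qquad b(x_j)=b_j,\qquad c(e)=c_0,\qquad c(x)=e\ \ (x\ne e).
\]
As in the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}, we take a finitely generated subgroup of the unrestricted wreath product:
\[
\G=\langle F,a,b,c\rangle\le G^F\rtimes F,\qquad N=\G\cap G^F .
\]

Let $\mu\in\pr(\G)$ be generating. Write $s_k=f_k\g_k$ with $f_k\in N$ and $\g_k\in F$, and put $v_n=s_n\cdots s_1$, which has law $\mu^n$. Given a starting point $y_0=x\in F$, set
\[
y_k=\g_ky_{k-1},\qquad u_k=f_k(y_k),\qquad U_n=u_n\cdots u_1 .
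\]
By induction on $n$, every $h\in N$ satisfies
\begin{equation}\label{eq:lamp}
(v_nhv_n^{-1})(y_n)=U_n\,h(x)\,U_n^{-1}.
\end{equation}
The process $(y_k)$ is an irreducible random walk on a non-amenable group, so it is transient \cite[Section 12]{Woess}.

The next lemma is what prevents amenable subgroups from following the lamp.

\begin{lem}\label{lem:four}
Let $j\ge1$, and let $z\in G_j$ satisfy $\pi_{j-1}(z)\ne e$. Then the four elements $\sigma z\sigma^{-1}$, $\sigma\in\{a_j^{\pm1},b_j^{\pm1}\}$, generate a non-amenable group.
\end{lem}

\begin{proof}
For $\sigma,\tau\in\{a_j^{\pm1},b_j^{\pm1}\}$, this group contains
\[
(\sigma z\sigma^{-1})(\tau z\tau^{-1})^{-1}=\sigma\cdot z(\sigma^{-1}\tau)z^{-1}\cdot\tau^{-1}\in\textstyle\bigoplus_{G_{j-1}}\Lambda_j .
\]
The middle factor is supported at the coordinate $\pi_{j-1}(z)\ne e$, so the coordinate of this element at $e$ is $\sigma\tau^{-1}$. The elements $\sigma\tau^{-1}$ generate a subgroup of index at most two in the non-amenable group $\Lambda_j$.
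\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
(i) Let $\nu$ be the law of an amenable $\mu$-stationary random subgroup. Its image in $F$ is a stationary random cyclic subgroup. There are countably many non-trivial cyclic subgroups of $F$. If they carried positive mass, those of maximal mass would form a finite conjugation invariant set. This is impossible, as each has a cyclic normalizer. Thus $H\le N$ for $\nu$-almost every $H$.

Let $h\in N\setminus\{e\}$. By stationarity,
\[
\nu(\{H:h\in H\})=\int\bP(v_nhv_n^{-1}\in H)\,d\nu(H).
\]
So it suffices to show that $\bP(v_nhv_n^{-1}\in H)\to0$ for each amenable $H\le N$. Choose the starting point $x$ with $h(x)\ne e$, and choose $j_0$ with $h(x)\in G_{j_0}$.

After enlarging the support, we can write $\mu=\kappa\mu_0+(1-\kappa)\mu'$, where $0<\kappa<1$ and $\mu_0$ is uniform on $\{a^{\pm1},b^{\pm1}\}$. We sample each step by first tossing a coin to choose between $\mu_0$ and $\mu'$, and we call the step \emph{marked} if $\mu_0$ is chosen. If step $k$ is marked and $y_k=x_j$, we call $j$ its \emph{level}. Let $D_n$ be the number of distinct levels $j>j_0$ among the marked steps up to time $n$. Almost surely there are infinitely many marked steps and $(y_k)$ visits each point finitely often. Hence $D_n\to\infty$.

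Fix $n$, and condition on the coin tosses and on the unmarked steps. This determines $y_0,\dots,y_n$ and the letters $u_k$ at unmarked steps. The remaining letters are independent, and a letter of level $j$ is uniform on $\{a_j^{\pm1},b_j^{\pm1}\}$. Put
\[
K=\{f(y_n):f\in H\},\qquad V=U_nh(x)U_n^{-1}.
\]
Then $K$ is a fixed amenable subgroup of $G$. Let $E_j$ be the event that $\pi_j(V)\in\pi_j(K)$. These events decrease with $j$, and by \eqref{eq:lamp} they all contain the event $v_nhv_n^{-1}\in H$.

Suppose that a marked step $k\le n$ has level $j>j_0$, and fix all letters other than $u_k$. This decides $E_{j-1}$, because $\pi_{j-1}(u_k)=e$. On the other hand,
\[
\pi_j(V)=w\,u_kzu_k^{-1}\,w^{-1},
\]
where $w,z\in G_j$ do not depend on $u_k$, and $\pi_{j-1}(z)$ is conjugate to $h(x)\ne e$. As $w^{-1}\pi_j(K)w$ is amenable, Lemma~\ref{lem:four} shows that $E_j$ fails for at least one of the four values of $u_k$. So the conditional probability of $E_j$ is at most $\frac34$ times that of $E_{j-1}$. Applying this to each of the $D_n$ levels, we conclude that
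\[
\bP(v_nhv_n^{-1}\in H)\le\bE\big[(3/4)^{D_n}\big]\longrightarrow0 .
\]

This proves (i). Every uniformly recurrent subgroup carries a stationary measure, so $\G$ has no non-trivial amenable one. Hence $\G$ is $\mathrm C^*$-simple \cite{Ken}, and $\tau_0$ is the only trace on $\Cr(\G)$ \cite{BKKO}.

\smallskip
(ii) Start with the constant function $1$ on $G_0$, and apply Lemma~\ref{lem:tempered} repeatedly with the vector states of $\xi_1,\xi_2,\dots$. We obtain a non-negative tempered state $\psi$ on $G$. The function $d(g)=(2-2\psi(g))^{1/2}$ is the distance by which $g$ moves the GNS vector. So it is symmetric and subadditive, and
\[
d(c_0)=0,\qquad d(a_j),\,d(b_j)\le2^{-j},\qquad\psi\ge1-d .
\]
For $s=f\g\in\G$, put $\ell(s)=\sum_{y\in F}d(f(y))$. This function is symmetric, subadditive, and at most $1$ on the generators. Hence $\ell(s)\le|s|$.

Let $\mu$ be generating with finite first moment. For the walk started at $x\in F$, put $T(x)=\sum_{k\ge1}\bE\,d(u_k)$. By transience, the expected number of visits of $(y_k)$ to any given point is bounded by a constant $C$. Since $s_k$ is independent of $y_{k-1}$,
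\[
T(x)=\sum_{y\in F}\sum_{k\ge1}\bP(y_{k-1}=y)\sum_{s=f\g}\mu(s)\,d(f(\g y))\le C\sum_s\mu(s)\ell(s)<\infty .
\]
By the Markov property, $\bE\,T(y_n)=\sum_{k>n}\bE\,d(u_k)\to0$. We may therefore choose the starting point $x$ so that $T(x)\le\frac14$.

Define a tempered state $\Psi$ on $\G$ by $\Psi(h)=\prod_y\psi(h(y))$ for $h\in\G\cap\bigoplus_FG$, and $\Psi=0$ elsewhere. Let $g=xcx^{-1}$. This element is supported at $x$, with value $c_0$. By \eqref{eq:lamp}, $v_ngv_n^{-1}$ is supported at $y_n$, with value $U_nc_0U_n^{-1}$. Therefore
\[
\Psi(\mu^n*g)=\bE\,\psi(U_nc_0U_n^{-1})\ge1-2\sum_{k=1}^n\bE\,d(u_k)\ge\tfrac12
\]
for all $n$. A cluster point of \eqref{eq:cesaro} with $\psi_n=\Psi$ is a $\mu$-stationary state $\vf$ on $\Cr(\G)$ with $\vf(g)\ge\frac12$. It differs from $\tau_0$, so it is not a trace.
\end{proof}

\section{A wreath product over Grigorchuk's group}\label{sec:grig}

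We finish with an example that shows both the reach of Theorem~\ref{thm:srd} and the role of its moment condition. Let $\mathfrak G$ be the first Grigorchuk group, and let $X$ be the orbit of $o=1^\infty$ in the boundary of the binary tree. The set $X$ is infinite and the action on it is faithful. For a finitely generated group $A$, we generate $A\wr_X\mathfrak G=(\bigoplus_XA)\rtimes\mathfrak G$ by the generators of $\mathfrak G$ and those of the copy of $A$ at $o$. Bartholdi and Erschler proved that $A\wr_X\mathfrak G$ has subexponential growth whenever $A$ does; see \cite{BE1} and \cite[Section 5]{BE2}.

We also use \cite[Theorem A]{CGS}, which gives the following. Let $H$ be a non-trivial amenable subgroup of a countable group $\G$. Suppose that for all finite $Q,Z\subseteq\G$ there is $b\in\G$ such that $Q\cap gHg^{-1}=Q\cap H$ for every $g\in bZ\cup b^{-1}Z$. Then $\G$ has a non-trivial amenable $\mu$-stationary random subgroup for some symmetric generating $\mu$ of finite entropy.

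\begin{prop}
The group $\G=\mathbb F_2\wr_X\mathfrak G$ has \textup{SRD} and trivial amenable radical. It contains a non-trivial element with co-amenable centralizer. For some symmetric generating measure $\mu$ of finite entropy, $\Cr(\G)$ has a $\mu$-stationary state that is not a trace.
\end{prop}

\begin{proof}
Define the \emph{profile} of $f\g\in\G$ to be the pair $(k,\g)$, where $k(x)=|f(x)|$. Haagerup's inequality \cite{Haa} states that $\|\lambda(u)\|\le(m+1)\|u\|_2$ for $u$ supported on the sphere of radius $m$ in $\mathbb F_2$. We apply it one coordinate at a time, using the bound $\|\sum_g\lambda_g\otimes T_g\|\le\big\|\sum_g\|T_g\|\lambda_g\big\|$. This gives
\[
\|\lambda(u)\|\le\prod_{x\in X}(k(x)+1)\,\|u\|_2
\]
for every $u$ supported on the elements of profile $(k,\g)$. By the Cauchy--Schwarz inequality, $\rho(n)^2\le\sum\prod_x(k(x)+1)^2$, where the sum runs over the profiles of elements of $B_n$.

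A word representing an element of profile $(k,\g)$ makes at least $k(x)$ lamp moves at each site $x$. Replace $k(x)$ of them by generators of $\bZ^3$ and delete the others. In this way we can represent every element of $\bZ^3\wr_X\mathfrak G$ with the same profile, without increasing the length. The sphere of radius $m$ in $\bZ^3$ has at least $(m+1)^2$ points. Hence
\[
\rho(n)^2\le|B_n(\bZ^3\wr_X\mathfrak G)|=e^{o(n)} .
\]

An amenable normal subgroup of $\G$ meets $\bigoplus_X\mathbb F_2$ trivially, and so centralizes it. Since $\mathfrak G$ acts faithfully on $X$, such a subgroup is trivial.

Let $a$ be a generator of $\mathbb F_2$, and let $a_x$ be its copy at $x\in X$. The group $\mathfrak G$ permutes the elements $a_x$, and the lamp generators of $\G$ commute with $a_x$ for $x\neq o$. Since $\mathfrak G$ is amenable and acts transitively on the infinite set $X$, there is a F\o lner sequence in $X$ whose sizes tend to infinity. It gives a F\o lner sequence for the action of $\G$ on $\Cl(a_o)$. So $C_\G(a_o)$ is co-amenable.

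Finally, let $H=\bigoplus_X\langle a\rangle$. Given finite $Q,Z\subseteq\G$, let $Y\subseteq X$ be a finite set containing the supports of the lamp configurations of all elements of $Q\cup Z$. By B.~H.~Neumann's lemma there is $b\in\mathfrak G$ with $bY\cap Y=\emptyset$, and hence also $b^{-1}Y\cap Y=\emptyset$. For $g\in bZ\cup b^{-1}Z$, the group $gHg^{-1}$ is a direct sum of cyclic groups that agrees with $H$ at every coordinate in $Y$. Thus $Q\cap gHg^{-1}=Q\cap H$, and \cite[Theorem A]{CGS} applies. The state of the resulting random subgroup is tempered, stationary, and different from the unique trace $\tau_0$.
\end{proof}

For this group and a symmetric finitely supported $\mu$, the return probabilities on $\G/C_\G(a_o)$ do not decay exponentially. Nevertheless, by Corollary~\ref{cor:powers}, every generating measure with finite first moment is $\mathrm C^*$-simple. We do not know whether any moment condition is needed under RD.

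\begin{question}
Let $\G$ have RD and trivial amenable radical. Is every generating probability measure on $\G$ $\mathrm C^*$-simple?
\end{question}

\end{document}
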